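# Exact link between the heterogeneity, stored free energy and kinetics of transforming amorphous ice

Claude

*Autonomous unpublished manuscript*

## Abstract

Starting from local, thermally activated dynamics, we derive the relation between the small-angle scattering of a transforming amorphous solid, its kinetics and the free energy it releases. Let $x(t)$ be the degree of conversion and $P(t)$ the free energy released per unit time and volume. The forward scattering per unit squared contrast then obeys

$$S(t)\ge 2k_BT\,\dot x(t)^2\int_0^t\frac{ds}{P(s)} .$$

This holds for every statistically uniform preparation, and for a two-phase mixture as well as for a continuum of structures. The bound extends to two-time correlations, and in that form it is complete: smooth data that satisfy it are reproduced to any accuracy by a local model. The correlation between heterogeneity and kinetics observed in amorphous ice thereby becomes a quantitative criterion. For the reported domain size of 11–13 Å and a stored free energy of 1 kJ/mol, $dx/d\ln t$ cannot exceed about 6 at the stage of strongest heterogeneity. A steeper transformation requires self-heating, long-range coupling or larger domains that have escaped detection.

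## 1 Introduction

Solid water forms several amorphous structures. Compression of hexagonal ice at 77 K gives high-density amorphous ice (HDA) [1], and annealing under pressure gives the very high-density form (vHDA, $\rho_H\approx41$ molec./nm³) [2]. On heating at ambient pressure both convert into low-density amorphous ice (LDA, $\rho_L\approx31$ molec./nm³).

The conversion is accompanied by a transient small-angle neutron scattering (SANS) signal [3–5]. Koza, Hansen, May and Schober [4] found that the intermediate structures are heterogeneous whatever their preparation, and that less heterogeneous samples transform more slowly. All their samples passed through a structure of strongest heterogeneity (SSH) near the middle of the conversion, with a domain size $D$ of 11–13 Å. They offered two explanations for the slowing down, a change of mobility and a change of the initial mixing ratio of two phases.

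Later work has refined this picture. Simulations show a spike of long-wavelength density fluctuations at the pressure-induced transformations [6], and X-ray photon correlation spectroscopy gives access to two-time correlations [7]. Recent simulations describe the intermediates either as mixtures of two local motifs [8] or as containing interfacial layers of intermediate character [9]. To our knowledge, none of these studies states how much heterogeneity a given kinetic curve requires.

The closest theoretical results are the thermodynamic uncertainty relations [10]. For a finite relaxing system they bound the variance of an observable $X$ from below by $2(t\,d\langle X\rangle/dt)^2/\Sigma$, where $\Sigma$ is the total entropy produced, in units of $k_B$ [11]. They have been used to infer dissipation from scattering [12]. The fluctuation–response identities behind them, including matrix forms and the separation of the variance due to preparation, are given in [13,14]. The idea of bounding a correlation volume in a glass by a macroscopic response goes back to Berthier et al. [15].

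In this paper we use these tools to prove a time-resolved bound on the bulk forward scattering. For sigmoid kinetics it is exponentially stronger than the bound from the total dissipation. We then prove the converse, so that no stronger general relation between the same observables exists. Finally we apply the result to the SSH and to the two explanations proposed in [4]. The work is theoretical, and all experimental numbers are taken from the literature.

## 2 Theoretical

We divide the sample into cubic cells of volume $v$, which may be as small as a molecule. Each cell has finitely many states. These may record the bonding pattern, the degree of relaxation, and labels that never change and represent frozen disorder.

In a configuration $\sigma$ the density of cell $i$ is $\rho_H-\eta_i(\sigma)\Delta\rho$, with $\Delta\rho=\rho_H-\rho_L$ and $0\le\eta_i\le1$. A two-phase mixture has $\eta_i\in\{0,1\}$. Intermediate values describe interfaces or a continuum of structures. We make three assumptions.

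**(A1) Locality.** The configuration evolves as a continuous-time Markov process, by events of finitely many types attached to each cell. The energy terms, the functions $\eta_i$, the changes made by an event and its rate all have range at most $\ell$. They are translation invariant and do not depend on time. The range $\ell$ is arbitrary but finite.

**(A2) Constant temperature.** Each event has a reverse event attached to the same cell. The ratio of their rates is $\exp(-\Delta E/k_BT)$, where $\Delta E$ is the change of the energy $E$.

**(A3) Preparation.** The initial ensemble is translation invariant and otherwise arbitrary.

The kinetic curve is $x(t)=\langle\eta_i(t)\rangle$. The free energy density $f(t)$ is the bulk limit of $\langle E+k_BT\ln p_t\rangle$ per volume, where $p_t$ is the probability of the configuration. We put $P=-\dot f$ and write the formulas for continuous, positive $P$. In general $\int ds/P$ stands for the supremum of $\sum_n(s_{n+1}-s_n)^2/[f(s_n)-f(s_{n+1})]$ over partitions of the interval.

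Heterogeneity is measured by

$$S(t,t')=v\sum_j \mathrm{Cov}\,[\eta_0(t),\eta_j(t')],\qquad S(t)=S(t,t).\tag{1}$$

With the linear contrast that also underlies the analysis in [4], the SANS plateau is

$$I_\circ=(b\,\Delta\rho)^2S(t),\tag{2}$$

where $b$ is the coherent scattering length of a molecule. The two-time function governs the speckle correlations on the plateau. We compare it with

$$K(t,t')=2k_BT\,\dot x(t)\,\dot x(t')\int_0^{\min(t,t')}\frac{ds}{P(s)},\qquad K(t)=K(t,t),\tag{3}$$

which contains only the kinetic curve and the release of free energy.

## 3 Results and Discussion

Our first result is that $K$ is a floor for the scattering.

**Theorem 1.** *Under (A1)–(A3), and for any times $t_1<\dots<t_m$, the matrix $S(t_a,t_b)-K(t_a,t_b)$ is positive semidefinite. In particular $S(t)\ge K(t)$.*

*Proof.* We treat a finite system first and then pass to the bulk.

*Finite system.* Let $L$ be the generator, $w(\sigma,\sigma')$ the rates and $X$ a function of the configuration. Fix real numbers $\alpha_a$ and put

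$$Z=\sum_a\alpha_aX(\sigma(t_a)),\qquad u_s=\sum_{a:\,t_a>s}\alpha_a\,e^{(t_a-s)L}X .$$

For each unordered pair of configurations define the net flux, the total flux and the increment

$$J=p_s(\sigma)w(\sigma,\sigma')-p_s(\sigma')w(\sigma',\sigma),$$

$$\Theta=p_s(\sigma)w(\sigma,\sigma')+p_s(\sigma')w(\sigma',\sigma),\qquad G=u_s(\sigma')-u_s(\sigma).$$

The expectation of $Z$ given the history up to time $s$ is a martingale. It jumps by $G$ in the transition $\sigma\to\sigma'$. The martingale isometry gives, as in [13,14],

$$\mathcal V\equiv\big\langle\mathrm{Var}[Z\,|\,\sigma(0)]\big\rangle=\int_0^{t_m}ds\sum_{\rm pairs}\Theta\,G^2 .\tag{4}$$

Since $p_s=p_0e^{sL}$, we have $p_sLe^{(t_a-s)L}X=p_0e^{t_aL}LX$. This is the slope $\dot X_a$ of $\langle X\rangle$ at time $t_a$, whatever the value of $s$. Hence

$$\sum_{\rm pairs}JG=p_sLu_s=\sum_{a:\,t_a>s}\alpha_a\dot X_a\equiv B(s).\tag{5}$$

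Let $F=\langle E+k_BT\ln p_s\rangle$. Detailed balance gives

$$-\dot F=k_BT\sum_{\rm pairs}J\,\ln\frac{p_s(\sigma)w(\sigma,\sigma')}{p_s(\sigma')w(\sigma',\sigma)} .$$

For positive numbers, $(p-q)\ln(p/q)\ge2(p-q)^2/(p+q)$. Therefore $\sum J^2/\Theta\le-\dot F/2k_BT$, a standard step [16]. The Cauchy–Schwarz inequality applied to (5) yields

$$B(s)^2\le\frac{-\dot F(s)}{2k_BT}\sum_{\rm pairs}\Theta\,G^2 .\tag{6}$$

Take a partition $\{s_n\}$ of $[0,t_m]$ that contains all $t_a$. On its $n$-th interval $B$ has a constant value $B_n$. Integrate the square root of (6) over that interval and apply Cauchy–Schwarz again. Summing over $n$ and using (4) gives

$$\mathcal V\ge2k_BT\sum_n\frac{B_n^2\,(s_{n+1}-s_n)^2}{F(s_n)-F(s_{n+1})}.\tag{7}$$

*Bulk limit.* Keep only the events attached to a cube $\Lambda$ of $|\Lambda|$ cells. The cells within $2\ell$ of $\Lambda$ then form a finite system with detailed balance. We start it from the given initial ensemble and take $X=\sum_{i\in\Lambda}\eta_i$.

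Run the finite and the infinite system with the same Poisson clocks, each ringing at the maximal rate and accepted with the appropriate probability [17]. A clock at distance $d$ can influence a cell only through a time-ordered chain of at least $j=\lfloor d/2\ell\rfloor$ rings, each within $2\ell$ of the next. The probability of such a chain is at most $(Ct_m)^j/j!$, where $C$ is the total rate of the clocks within $2\ell$ of a cell. This has two consequences as $\Lambda$ grows.

First, the expected fraction of cells on which the two systems differ tends to zero. Averages of local functions therefore converge. This includes the energy and $L\eta_i$, so $\dot X_a/|\Lambda|\to\dot x(t_a)$. By Fano's inequality, applied cell by cell, the two entropies differ by $o(|\Lambda|)$. Thus $F(s)/(v|\Lambda|)\to f(s)$ for every $s$.

Second, fix the initial configuration. Two distant cells are then determined by disjoint sets of clocks, except when a long chain occurs. Their conditional covariance decays faster than exponentially, uniformly in $\Lambda$ and in the initial configuration. Dominated convergence gives

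$$\frac{v\,\mathcal V}{|\Lambda|}\to\sum_{a,b}\alpha_a\alpha_bS^{\rm d}_{ab},\qquad S^{\rm d}_{ab}=v\sum_j\big\langle\mathrm{Cov}[\eta_0(t_a),\eta_j(t_b)\,|\,\sigma(0)]\big\rangle .$$

Multiply (7) by $v/|\Lambda|$, let $\Lambda$ grow, and then refine the partition. We obtain

$$\sum_{a,b}\alpha_a\alpha_bS^{\rm d}_{ab}\ge2k_BT\int_0^{t_m}\Big[\sum_{a:\,t_a>s}\alpha_a\dot x(t_a)\Big]^2\frac{ds}{P(s)}=\sum_{a,b}\alpha_a\alpha_bK(t_a,t_b).$$

*Preparation.* By the law of total covariance, $S-S^{\rm d}$ is the forward scattering matrix of the fields $\langle\eta_i(t_a)\,|\,\sigma(0)\rangle$. It is therefore positive semidefinite. ∎

If the preparation has such long correlations that (1) does not converge absolutely, the spectrum still lies above its dynamical part. That part is continuous in $Q$, so the bound holds for the lower limit as $Q\to0$.

Linear relaxation provides a check. Let $f=(x-x_{\rm eq})^2/2\chi$ and $x-x_{\rm eq}\propto e^{-t/\tau}$. Then (3) gives $K=k_BT\chi\,(1-e^{-2t/\tau})$, which tends to the exact equilibrium value $k_BT\chi$. The bound based on the total dissipation tends to zero in the same limit.

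Our second result is that Theorem 1 is the only general restriction on these observables.

**Theorem 2.** *Let $0<x(t)<1$ and $P(t)>0$ be twice continuously differentiable on $[0,t_m]$. Let $S_{ab}$ be a symmetric matrix such that $S_{ab}-K(t_a,t_b)$ is positive semidefinite. Then there are two-phase systems obeying (A1)–(A3) that reproduce $x(t)$, $\dot x(t)$, $f(0)-f(t)=\int_0^tP\,ds$ and $S(t_a,t_b)=S_{ab}$ to any prescribed accuracy.*

*Proof.* We use units with $v=k_BT=1$. Put $y(t)=\int_0^tP\,ds$ and define $r$ and $\xi$ by $r(y(t))=P(t)$ and $\xi(y(t))=x(t)$. Extend them to twice continuously differentiable functions on the real line, constant outside a bounded interval, with $r>0$ and $0<\xi<1$. Write

$$S_{ab}-K(t_a,t_b)=\sum_{\mu=1}^m g_\mu(y(t_a))\,g_\mu(y(t_b)),$$

with smooth functions $g_\mu$ of compact support. This is possible because the left side is positive semidefinite and the points $y(t_a)$ are distinct.

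*Construction.* Tile the lattice with cubic blocks of $N$ cells and shift the tiling uniformly at random. Each block independently receives frozen labels: $m$ random signs $z_\mu$, a random ranking $1,\dots,N$ of its cells, and a number $U$ uniform on $(0,1)$.

The only dynamical variable of a block is a counter $Y$, stored in one of its cells. It has energy $-NY$, starts at 0, and moves in steps of $h/N$ within $[-1,y(t_m)+1]$. The rates from $Y$ to $Y+h/N$ and back are

$$\frac{N\,r(Y)\,e^{\pm h/2}}{2h\sinh(h/2)},$$

and they obey detailed balance. For large $N$ the number

$$\xi_z(Y)=\xi(Y)+N^{-1/2}\sum_\mu z_\mu g_\mu(Y)$$

lies in $(0,1)$. The cell of rank $j$ has $\eta=1$ if $j<N\xi_z(Y)+U$, and $\eta=0$ otherwise. Only finitely many ranges of $U$ can be distinguished, so the labels take finitely many values and (A1)–(A3) hold.

The number $n$ of converted cells in a block differs from $N\xi_z(Y)$ by less than 1. Its mean over $U$ is exactly $N\xi_z(Y)$. The cells of a block are exchangeable and different blocks are independent, so

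$$S(t,t')=\mathrm{Cov}[n(t),n(t')]/N .\tag{8}$$

*Large blocks.* We use the usual diffusion expansion [18] at fixed $h$, ignoring at first the ends of the counter. For a function $\varphi$ with bounded first and second derivatives, $L\varphi=r\varphi'+O(1/N)$. Its squared jumps accumulate at the rate $\lambda r\varphi'^2/N+O(N^{-2})$, where $\lambda=h\coth(h/2)$.

Choose $\varphi(Y)=\int_0^Ydy/r(y)$, the inverse of the function $y(t)$. Then

$$\varphi(Y_t)=t+M_t+O(1/N).$$

Here $M$ is a martingale with jumps $O(1/N)$ and predictable quadratic variation

$$\frac{\lambda}{N}\int_0^t\frac{ds}{r(Y_s)}+O(N^{-2}).$$

Burkholder's inequality [19] bounds $\langle\sup M^4\rangle$ by a constant times the sum of the mean squared variation and the fourth power of the largest jump. Hence $\langle\sup M^4\rangle=O(N^{-2})$. The ends of the counter are thus reached before $t_m$ with probability $O(N^{-2})$, and they affect none of the limits below.

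Taylor's formula gives $\xi(Y_t)=x(t)+\dot x(t)M_t+O(M_t^2+1/N)$. Consequently, in mean square,

$$\frac{n(t)-Nx(t)}{\sqrt N}=\dot x(t)\sqrt N\,M_t+\sum_\mu z_\mu\,g_\mu(y(t))+o(1).$$

The signs are independent of $M$, and $N\langle M_tM_{t'}\rangle\to\lambda\int_0^{\min(t,t')}ds/P$. By (8),

$$S(t_a,t_b)\to\frac\lambda2\,K(t_a,t_b)+\big[S_{ab}-K(t_a,t_b)\big].$$

The mean conversion $\langle\xi(Y_t)\rangle$ tends to $x(t)$, and its slope $\langle L\xi(Y_t)\rangle$ tends to $\dot x(t)$. The energy per cell tends to $-y(t)$. The counter has $O(N)$ states, so the entropy per cell changes by $O(N^{-1}\ln N)$. Hence $f(0)-f(t)\to y(t)$. These three limits are uniform in $t$. Finally let $h\to0$, so that $\lambda\to2$. ∎

The systems in this proof serve to establish completeness and are not proposed as models of ice. Their range $\ell$ grows with the required accuracy, and Theorem 2 does not prescribe their scattering at finite $Q$.

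We now turn to amorphous ice. Let $\Delta f$ be the total free energy density released. The Cauchy–Schwarz inequality gives $\int_0^tds/P\ge t^2/\Delta f$, so Theorem 1 implies the simpler but weaker bound

$$S(t)\ge V_0\,(t\dot x)^2,\qquad V_0=\frac{2k_BT}{\Delta f}.\tag{9}$$

This is the bulk counterpart of the relations in [11]. It shows that every structure whose density is still changing must scatter at small angles. The amount is fixed without reference to the preparation, the size of an elementary event or the number of hidden relaxation processes. The last point matters because HDA relaxes much faster than it transforms [20].

The heat released in the HDA to LDA conversion is below 1 kJ/mol [21]. We adopt 1 kJ/mol as a working value for the free energy. With $T=108$ K and 36 molec./nm³ this gives $V_0\approx50$ Å$^3$. For D$_2$O, $b=19.1$ fm, and (2) and (9) give

$$I_\circ\ge0.018\,(t\dot x)^2\ {\rm cm}^{-1}.\tag{10}$$

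The measured baseline of LDA is 0.048 cm$^{-1}$ [5]. An ordinary sigmoid has $t\dot x\approx1$ at its midpoint. It must therefore produce a signal of the same order as that baseline.

The domain size gives a test that needs no absolute intensities. The correlation volume is $V_c=S/\mathrm{Var}\,\eta$. For the Debye–Bueche correlation function $e^{-r/\gamma}$ [22] used in [4], $V_c=8\pi\gamma^3=\pi D^3$ with $D=2\gamma$. Since $0\le\eta\le1$, we have $\mathrm{Var}\,\eta\le x(1-x)$. Therefore

$$\pi D^3\ge\frac{K(t)}{x(1-x)} .\tag{11}$$

For $D\le13$ Å, $V_c/V_0$ is at most about 140, and (9) yields

$$t\dot x\le\tfrac12\sqrt{V_c/V_0}\lesssim6 .\tag{12}$$

The time-resolved bound says considerably more. Suppose that $x(0)=0$ and that the release of free energy keeps pace with the conversion, $P=\Delta f\,\dot x$. Let $\kappa=\dot x/(1-x)$ be the conversion rate of the remaining material. Changing the integration variable in (3) to $x'=x(s)$ turns (11) into

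$$\frac{\pi D^3}{V_0}\ge A(x)\equiv\frac{1-x}{x}\int_0^x\left[\frac{\kappa(x)}{\kappa(x')}\right]^2\frac{dx'}{(1-x')^2}.\tag{13}$$

The weight in this integral is normalised to one. Thus $A$ is the mean square of the factor by which the conversion has accelerated. It equals 1 for exponential kinetics and exceeds 1 when $\kappa$ increases. An accelerating transformation must build up correspondingly large domains.

As an example, take the autocatalytic law $\dot x=\Gamma(x+\varepsilon)(1-x)$, where a small $\varepsilon$ means a long induction period. Partial fractions give

$$K=V_0\,\frac{(x+\varepsilon)^2(1-x)^2}{(1+\varepsilon)^2}\left[\frac1\varepsilon-\frac1{x+\varepsilon}+\frac{x}{1-x}+\frac{2}{1+\varepsilon}\ln\frac{x+\varepsilon}{\varepsilon(1-x)}\right].\tag{14}$$

For small $\varepsilon$ this becomes $V_0\,x^2(1-x)^2/\varepsilon$. The floor peaks at $x=1/2$, which is where the SSH is observed [4,5].

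At this point $A\simeq1/(4\varepsilon)$, which grows exponentially with the induction time $t\simeq\Gamma^{-1}\ln(1/\varepsilon)$. The bound from the total dissipation gives only $\tfrac12\ln^2(1/\varepsilon)$ in place of $A$. Table 1 compares the two. A domain size of 13 Å excludes $\varepsilon\le10^{-3}$, whereas the weaker bound excludes none of the listed values.

Theorem 1 also restricts the speckle correlations. For two times it reads

$$[S(t,t')-K(t,t')]^2\le[S(t)-K(t)]\,[S(t')-K(t')].\tag{15}$$

By Theorem 2 the whole of this interval is accessible. Measurements of the kind reported in [7] could test it if they were combined with dilatometry and calorimetry.

It remains to consider the slowing down of the less heterogeneous samples. The general form of this link is

$$|\dot x(t)|\le\left[\frac{S(t)}{2k_BT\int_0^tds/P}\right]^{1/2}.\tag{16}$$

For a given history of free energy release, the largest possible rate is proportional to the square root of the present heterogeneity. The as-recovered signal alone cannot fix the time scale, since multiplying all rates by a constant changes the time scale and no structure.

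The two explanations in [4] behave differently in this respect. A uniform loss of mobility leaves $K$ and $S$ unchanged at each stage, so it is compatible with a common SSH and any degree of slowing down. Suppose instead that the samples differ only in their initial mixing ratio and pass through the same SSH at the same rate $\dot x$. Then (12) shows that none of them can need more than about $6/\dot x$ to reach it. A sample that takes longer must be slower at the SSH itself, even if its diffraction pattern there is the same.

Conversion of vHDA has been reported to become nearly uncontrollable once it starts, and the removal of latent heat was noted as a difficulty [3]. Equations (11) and (12) say when such a runaway can no longer be local and isothermal. A simple form of feedback can be included exactly. If all rates carry a common factor $\theta(t)>0$, Theorem 1 applies in the time variable $\int\theta\,dt$ and gives

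$$S(t)\ge2k_BT\,\dot x(t)^2\int_0^t\left[\frac{\theta(s)}{\theta(t)}\right]^2\frac{ds}{P(s)} .\tag{17}$$

If $\theta$ increases and the data give $K/S=\Phi>1$, the mobility must have risen by at least $\sqrt\Phi$. With the activation energy of 65 kJ/mol reported in [3], $\Phi=100$ corresponds to self-heating by about 4 K at 113 K.

## 4 Conclusions

We have determined which kinetic curves, free energy releases and forward scattering data can occur together in a local, isothermal transformation. The matrix $S-K$ must be positive semidefinite, and no further general restriction exists.

The finding of [4] that intermediate amorphous ices are heterogeneous, whatever their preparation, thereby acquires a general derivation and a minimal magnitude. Because the derivation covers mixtures and continua alike, a transient SANS excess is not by itself evidence for a first-order transition. The informative quantity is the ratio $S/K$. A value below one rules out every mechanism that obeys (A1)–(A3).

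The scope of the result should be kept in mind. Elastic stresses from the large volume change [23] have infinite range and lie outside (A1), except where they act as the common factor in (17). The theorems concern $Q\to0$, whereas the measured plateau is masked by Porod scattering below about 0.05 Å$^{-1}$ [5]. An apparent violation could therefore also signal domains larger than those seen so far. We have derived nothing about the position or width of the wide-angle peak.

Finally, the numerical limits rest on the published domain size, on a linear contrast and on a working value of the free energy, which differs from the measured heat by an entropy term. The limit (12) scales as $\Delta f^{1/2}D^{3/2}$. We have not fitted measured kinetic curves, and we do not claim that a particular sample violates the bound. Deciding this requires density, heat flow and absolute small-angle intensity from the same isothermal run.

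## References

[1] O. Mishima, L.D. Calvert and E. Whalley, Nature **310**, 393 (1984).

[2] T. Loerting, C. Salzmann, I. Kohl, E. Mayer and A. Hallbrucker, Phys. Chem. Chem. Phys. **3**, 5355 (2001).

[3] M.M. Koza et al., Phys. Rev. Lett. **94**, 125506 (2005).

[4] M.M. Koza, T. Hansen, R.P. May and H. Schober, J. Non-Cryst. Solids **352**, 4988 (2006); arXiv:cond-mat/0602207.

[5] M.M. Koza, R.P. May and H. Schober, J. Appl. Cryst. **40**, s517 (2007); arXiv:0706.3296.

[6] F. Martelli, S. Torquato, N. Giovambattista and R. Car, Phys. Rev. Lett. **119**, 136002 (2017).

[7] F. Perakis et al., Proc. Natl. Acad. Sci. USA **114**, 8193 (2017).

[8] Q.M. Gallagher, R.J. Szukalo, N. Giovambattista, P.G. Debenedetti and M.A. Webb, arXiv:2601.17488 (2026).

[9] A. Shupletsova and V. Stegailov, arXiv:2606.01401 (2026).

[10] A.C. Barato and U. Seifert, Phys. Rev. Lett. **114**, 158101 (2015).

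[11] K. Liu, Z. Gong and M. Ueda, Phys. Rev. Lett. **125**, 140602 (2020); T. Koyuk and U. Seifert, Phys. Rev. Lett. **125**, 260604 (2020).

[12] C. Dieball and A. Godec, arXiv:2403.00048 (2024).

[13] T. Aslyamov and M. Esposito, arXiv:2604.24626 (2026).

[14] T. Van Vu, V.T. Vo, R. Bao and K. Saito, arXiv:2611.26267 (2026).

[15] L. Berthier et al., Science **310**, 1797 (2005).

[16] N. Shiraishi, J. Stat. Phys. **185**, 19 (2021); arXiv:2106.11634.

[17] T.E. Harris, Adv. Math. **9**, 66 (1972); T.M. Liggett, *Interacting Particle Systems*, Springer (1985).

[18] T.G. Kurtz, J. Appl. Probab. **8**, 344 (1971).

[19] D.L. Burkholder, Ann. Probab. **1**, 19 (1973); for continuous time, E. Lenglart, D. Lépingle and M. Pratelli, Séminaire de Probabilités XIV, 26 (1980).

[20] S. Lemke et al., J. Chem. Phys. **147**, 034506 (2017).

[21] Y.P. Handa, O. Mishima and E. Whalley, J. Chem. Phys. **84**, 2766 (1986).

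[22] P. Debye and A.M. Bueche, J. Appl. Phys. **20**, 518 (1949).

[23] H. Tanaka, Europhys. Lett. **50**, 340 (2000).

**Table 1.** Smallest domain size at $x=1/2$ for the autocatalytic law, from (13) and (14) with $V_0=50$ Å$^3$. The last row uses only the total free energy released up to that stage, which replaces $A$ by $8(t\dot x)^2$. The measured size is 11–13 Å [4].

| $\varepsilon$ | $10^{-1}$ | $10^{-2}$ | $10^{-3}$ | $10^{-4}$ |
|---|---|---|---|---|
| $t\dot x$ | 0.68 | 1.17 | 1.73 | 2.30 |
| $A$ | 4.1 | 28 | 254 | 2505 |
| $D_{\min}$/Å, Theorem 1 | 4.0 | 7.6 | 16 | 34 |
| $D_{\min}$/Å, total dissipation | 3.9 | 5.6 | 7.2 | 8.8 |
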